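\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jn}{\quad\textrm{in}\quad}
\newcommand{\on}{\quad\textrm{on}\quad}
\numberwithin{equation}{section}

\title{A short proof of the threshold theorem for the Lane--Emden equation on a cone with inhomogeneous Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katayama determined how the solvability of the Lane--Emden equation on an infinite cone depends on the size of the Dirichlet data: there is no solution above a threshold, exactly one at the threshold, and at least two slightly below it. We give a short proof of this theorem under the same hypotheses. Existence at the threshold comes from one compactly supported test function and the mean value inequality. Uniqueness and multiplicity both come from one lemma on the linearized operator, which replaces the study of the linearized eigenvalue problem.
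\end{abstract}

\section{Introduction}
We study the dependence on $\kappa>0$ of the set of solutions to
\begin{equation}\label{L}\tag{$\mathrm{L}_\kappa$}
\left\{\begin{aligned}
-\Delta u&=u^p& &\textrm{in}\quad\Omega,\\
u&>0& &\textrm{in}\quad\Omega,\\
u&=\kappa\mu& &\textrm{on}\quad\Gamma:=\partial\Omega\setminus\{0\}.
\end{aligned}\right.
\end{equation}
Here $p>1$, $N\ge2$, and $\Omega=\{r\theta:\ r>0,\ \theta\in A\}\subset\R^N$ is the cone over a domain $A\subsetneq S^{N-1}$ with smooth boundary. The datum $\mu\in C(\Gamma)$ satisfies $\mu\ge0$ and $\mu\not\equiv0$.

Write $\Delta'$ for the Laplacian of $S^{N-1}$ and $\Lambda>0$ for the first Dirichlet eigenvalue of $-\Delta'$ on $A$. Define $\gamma>0$ by $\gamma(\gamma+N-2)=\Lambda$, and set
\begin{gather*}
m:=\frac{2}{p-1},\qquad p^*_\gamma:=\frac{N+\gamma}{N-2+\gamma},\\
p_{JL}:=\infty\quad(N\le10),\qquad p_{JL}:=1+\frac{4}{N-4-2\sqrt{N-1}}\quad(N\ge11).
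\end{gather*}

For $p\le p^*_\gamma$ the equation has no positive supersolution in $\Omega$, by a theorem of Berestycki, Capuzzo-Dolcetta, and Nirenberg \cite{BCN}. Solvability for small boundary data on bounded domains and on the half-space is treated in \cite{BV,BHNV}. The behavior at the threshold of solvability is more delicate. For supercritical equations with a forcing term it was studied by Ishige, Okabe, and Sato \cite{IOS} and by Ishige and Katayama \cite{IK}, and for the scalar field equation on the half-space by Katayama \cite{K1}. The corresponding result for problem \eqref{L} is due to Katayama \cite{K2}, and our purpose is to give a simpler proof of it.

Let $p>p^*_\gamma$, that is, $m<N-2+\gamma$, and fix any $\alpha$ and $\beta$ with
\begin{equation}\label{eq:ab}
2-N-\gamma<\beta<-m<\alpha<\gamma.
\end{equation}
We put $U(x):=\min\{|x|^\alpha,|x|^\beta\}$ and work in the Banach space
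\[
X:=\Big\{f\in C(\Omega\cup\Gamma):\ \|f\|:=\sup_\Omega |f|/U<\infty\Big\}.
\]
This is the space $C_{\alpha,\beta}$ of \cite{K2} with an equivalent norm, so the following definition agrees with the one given there.

\begin{Definition}
A \emph{solution} to problem \eqref{L} is a function $u\in C^2(\Omega)\cap X$ satisfying \eqref{L} pointwise. A solution lying below every other solution is called \emph{minimal} and is denoted by $u^\kappa$.
\end{Definition}

The two statements below are Theorems 1.1 and 1.2 of \cite{K2}.

\begin{Theorem}\label{Thm1}
Let $p>p^*_\gamma$ and $\sup_\Gamma\mu/U<\infty$. Then there is $\kappa^*\in(0,\infty)$ such that \eqref{L} has a minimal solution for $0<\kappa<\kappa^*$ and has no solution for $\kappa>\kappa^*$.
\end{Theorem}

\begin{Theorem}\label{Thm2}
In the setting of Theorem~{\rm\ref{Thm1}}, suppose also that
\begin{equation}\label{eq:p}
p<p_{JL},\qquad H(p-1)<0,
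\end{equation}
where $H(s):=-4\Lambda s^3+(N-2)(N-10)s^2-8(N-4)s+16$. Then the following hold for some $\kappa_*\in[0,\kappa^*)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The minimal solution $u^\kappa$ exists for $0<\kappa\le\kappa^*$, and it is the only solution for $\kappa=\kappa^*$.
\item There is no solution for $\kappa>\kappa^*$.
\item For $\kappa_*<\kappa<\kappa^*$ there is a second solution $\overline u$, and $\overline u>u^\kappa$ in $\Omega$.
\end{enumerate}
\end{Theorem}

The only earlier proof we know is the original one. It subtracts a high-order approximate solution from $u^\kappa$ to enter the energy space. It then proves two energy estimates with cutoffs, one for each condition in \eqref{eq:p}, and follows each by elliptic regularity theory. Finally, it uses the first eigenfunction of the linearized problem, with decay estimates, to identify the kernel and the range of the linearized operator and to apply a bifurcation theorem. Our proof differs in three respects.
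\begin{enumerate}[label={\rm(\alph*)}]
\item We truncate $u^\kappa$ by a fixed superharmonic function $V$ for which $w=(u^\kappa-V)_+$ has compact support in $\Omega$. This removes the cutoffs and the estimates of approximate solutions.
\item We use the single test function $|x|^\tau w^\nu$, with $\tau$ and $\nu$ related by scaling. The conditions \eqref{eq:p} serve only to choose $\nu$. The resulting integral bound gives both boundedness and decay through the mean value inequality, without the Sobolev inequality or Moser iteration.
\item The maximality of $\kappa^*$ shows directly that the range of the linearized operator contains no nontrivial nonnegative function. This gives uniqueness and, with the inverse function theorem, multiplicity.
\end{enumerate}

\begin{Remark}
Several ideas are borrowed. From \cite{K2} we take the plan of estimating stable minimal solutions, the framework of Sections~2 and~3 (separated barriers, compactness in $X$, monotone iteration), and the pairing of a power weight with the Hardy constant of the cone. Testing stability with powers of the solution goes back to Crandall and Rabinowitz \cite{CR2}. Farina \cite{F} used it to derive the decay $o(|x|^{-m})$ from a scale-invariant integral. Deducing stability from two ordered solutions is classical; see \cite[Section 2.2]{AKW} for a recent instance. Point (c) is in the spirit of Amann's theory of convex maps \cite{A} and of Martel's uniqueness proof \cite{M}, in which a strict supersolution is improved to one for a larger parameter. The construction of the solution curve is a variant of that in \cite[Theorem 3.2]{CR1}. No result of these papers is assumed below.
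\end{Remark}

Section~2 contains the linear theory, and Section~3 the proof of Theorem~\ref{Thm1}. We obtain a solution for $\kappa=\kappa^*$ in Section~4 and finish the proof of Theorem~\ref{Thm2} in Section~5.

\section{Preliminaries}
From now on the hypotheses of Theorem~\ref{Thm1} are in force. Constants $C$ do not depend on $x$ or $\kappa$. The words \emph{at the ends} mean ``as $|x|\to0$ and as $|x|\to\infty$''. Linear equations are understood in the sense of distributions.

Let $\Omega_n:=\Omega\cap\{1/n<|x|<n\}$, $n\ge2$. These domains satisfy the exterior sphere condition, and we use two classical facts about them.
\begin{itemize}
\item The Dirichlet problem for the Poisson equation in $\Omega_n$, with a bounded source and continuous boundary values, has a solution in $C^1(\Omega_n)\cap C(\overline{\Omega_n})$.
\item A bounded family in $C(\overline{\Omega_{n+1}})$ with uniformly bounded Laplacians and common values on $\Gamma$ is equicontinuous on $\overline{\Omega_n}$.
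\end{itemize}
After subtracting a Newtonian potential, both reduce to the interior estimates and barrier arguments for harmonic functions; see \cite[Sections 2.7, 2.8 and Lemma 4.1]{GT}.

If $2-N-\gamma<a<\gamma$, then $a(a+N-2)<\Lambda$. By coercivity and the maximum principle, the problem
\[
-\Delta'\psi_a-a(a+N-2)\psi_a=1\jn A,\qquad\psi_a=1\on\partial A
\]
has a smooth solution which is positive on $\overline A$. Thus $V_a(x):=|x|^a\psi_a(x/|x|)$ satisfies
\begin{equation}\label{eq:Va}
-\Delta V_a=|x|^{a-2},\qquad C^{-1}|x|^a\le V_a\le C|x|^a\jn\Omega.
\end{equation}

\begin{Lemma}\label{Lem:lin}
For $f,g\in X$ there is a unique $v\in X$ such that $-\Delta v=|x|^{-2}f$ in $\Omega$ and $v=g$ on $\Gamma$. It satisfies $\|v\|\le C_0(\|f\|+\|g\|)$, with $C_0$ independent of $f$ and $g$. If $f\ge0$ in $\Omega$ and $g\ge0$ on $\Gamma$, then either $v>0$ in $\Omega$ or $v\equiv0$.
\end{Lemma}
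\begin{proof}
Let $v_n$ solve the equation in $\Omega_n$ with $v_n=g$ on $\partial\Omega_n$. Comparison with multiples of $V_\alpha$ and of $V_\beta$ gives $|v_n|\le C_0(\|f\|+\|g\|)U$. A subsequence therefore converges locally uniformly in $\Omega\cup\Gamma$ to a solution with the stated bound.

Let $v\in X$ be any solution with nonnegative data, and let $\varepsilon>0$. The superharmonic function $v+\varepsilon V_{-m}$ is positive on $\Gamma$ and, by \eqref{eq:ab}, for small and for large $|x|$. Hence it is nonnegative, and $\varepsilon\to0$ gives $v\ge0$. This proves uniqueness, and the strong maximum principle gives the last assertion.
\end{proof}

Extend $\mu$ to an element of $X$ by applying the Tietze theorem to $\mu/U$. Lemma~\ref{Lem:lin} then provides a harmonic function $h\in X$ with $h=\mu$ on $\Gamma$ and $h>0$ in $\Omega$. For $|x|^2f\in X$, let $G[f]\in X$ be the solution to $-\Delta v=f$ which vanishes on $\Gamma$.

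\begin{Lemma}\label{Lem:cpt}
The operator $Kf:=G[U^{p-1}f]$ is compact on $X$, and $Kf=o(U)$ at the ends for each $f\in X$.
\end{Lemma}
\begin{proof}
By \eqref{eq:ab} we have $p\alpha+2>\alpha$ and $p\beta+2<\beta$. Choose $\alpha'\in(\alpha,p\alpha+2)$ and $\beta'\in(p\beta+2,\beta)$ which still satisfy \eqref{eq:ab}. Then $|x|^2U^p\le\widetilde U:=\min\{|x|^{\alpha'},|x|^{\beta'}\}$, so Lemma~\ref{Lem:lin} with these exponents gives $|Kf|\le C\|f\|\widetilde U$. Thus the functions $Kf/U$ with $\|f\|\le1$ are uniformly bounded and tend to zero uniformly at the ends. They are equicontinuous on each $\overline{\Omega_n}$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

Define $F:X\to X$ by
\[
F(v):=G[v_+^p]=K\big[U\,(v/U)_+^p\big].
\]
This map is nonnegative and order preserving, and it sends bounded sets to relatively compact sets. Since $t\mapsto t_+^p$ is of class $C^1$, so is $F$, and $F'(v)z=G[pv_+^{p-1}z]$. For $\kappa>0$, interior regularity shows that $u$ solves \eqref{L} if and only if
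\begin{equation}\label{eq:fix}
u\in X,\qquad u=\kappa h+F(u).
\end{equation}

Finally, we recall Picone's inequality. In what follows, a \emph{test function} is a Lipschitz function with compact support in $\Omega$. If $0<z\in C^2(\Omega)$ and $\varphi$ is a test function, then integration by parts gives
\begin{equation}\label{eq:Picone}
\int_\Omega\frac{-\Delta z}{z}\,\varphi^2\,dx
=\int_\Omega\Big(|\nabla\varphi|^2-\Big|\nabla\varphi-\frac{\varphi}{z}\nabla z\Big|^2\Big)\,dx
\le\int_\Omega|\nabla\varphi|^2\,dx.
\end{equation}
Taking $z=|x|^{-(N-2)/2}\psi(x/|x|)$, where $\psi>0$ is the eigenfunction belonging to $\Lambda$, we get the Hardy inequality
\begin{equation}\label{eq:Hardy}
D^2\int_\Omega\frac{\varphi^2}{|x|^2}\,dx\le\int_\Omega|\nabla\varphi|^2\,dx,\qquad
D:=\sqrt{\frac{(N-2)^2}{4}+\Lambda}.
\end{equation}

\section{Existence and stability of minimal solutions}
Let $\mathcal K$ be the set of $\kappa>0$ for which \eqref{L} has a solution, and let $\kappa^*:=\sup\mathcal K$. The following proposition contains Theorem~\ref{Thm1}.

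\begin{Proposition}\label{Prop:min}
We have $0<\kappa^*<\infty$ and $(0,\kappa^*)\subset\mathcal K$. The minimal solution $u^\kappa$ exists for every $\kappa\in\mathcal K$ and increases with $\kappa$. For $0<\kappa<\kappa^*$ and every test function $\varphi$,
\begin{equation}\label{eq:stab}
p\int_\Omega(u^\kappa)^{p-1}\varphi^2\,dx\le\int_\Omega|\nabla\varphi|^2\,dx.
\end{equation}
\end{Proposition}

\begin{Lemma}\label{Lem:super}
If $\kappa>0$ and $v\in X$ satisfy $v\ge\kappa h+F(v)$, then $u^\kappa$ exists and $u^\kappa\le v$.
\end{Lemma}
\begin{proof}
The iterates $u_0:=0$, $u_{j+1}:=\kappa h+F(u_j)$ increase and stay below $v$. By the compactness of $F$, they converge in $X$ to a solution of \eqref{eq:fix}. The limit does not depend on $v$, and any solution may serve as $v$. Hence the limit is minimal.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:min}}]
We have $\kappa h+F(\delta U)\le C(\kappa+\delta^p)U\le\delta U$ if first $\delta>0$ and then $\kappa>0$ are taken small. So $\mathcal K\ne\emptyset$ by Lemma~\ref{Lem:super}. If $0<\kappa\le\kappa'\in\mathcal K$, the lemma applies with any solution for $\kappa'$ as $v$. Thus $u^\kappa$ exists and $u^\kappa\le u^{\kappa'}$.

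If $\kappa<\kappa'$, then $z:=u^{\kappa'}-u^\kappa\ge(\kappa'-\kappa)h>0$ in $\Omega$ by \eqref{eq:fix}, and $-\Delta z\ge p(u^\kappa)^{p-1}z$ by convexity. Now \eqref{eq:Picone} gives \eqref{eq:stab}. Inserting $u^\kappa\ge\kappa h$ in \eqref{eq:stab} with a fixed $\varphi\not\equiv0$, we find $\kappa^*<\infty$.
\end{proof}

\section{Uniform estimates of $\{u^\kappa\}_{\kappa\in(0,\kappa^*)}$}
Throughout this section we assume \eqref{eq:p}. Our goal is the following.

\begin{Proposition}\label{Prop:ext}
The family $\{u^\kappa\}_{\kappa\in(0,\kappa^*)}$ is bounded in $X$, and $\kappa^*\in\mathcal K$.
\end{Proposition}

We begin by choosing the exponents of the test function.

\begin{Lemma}\label{Lem:nu}
There is $\nu\ge1$ such that
\[
\tau:=\nu m-\frac{N-2}{2}>0,\qquad
\sigma:=p\left(1-\Big(\frac{\nu-1+\tau/D}{\nu}\Big)^2\right)>1.
\]
\end{Lemma}
\begin{proof}
Put $s:=p-1$. If $(N-2)s<4$, take $\nu=1$. Then $\tau>0$ and
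\[
4s^2D^2(1-\sigma)=(s+1)\big(4-(N-2)s\big)^2-4D^2s^3=H(s)<0.
\]
If $(N-2)s\ge4$, then $N\ge3$. At $\nu=(N-2)s/4\ge1$ we have $\tau=0$ and $\sigma=p(2\nu-1)/\nu^2$, so that
\begin{align*}
16\nu^2(1-\sigma)&=(N-2)(N-10)s^2-8(N-4)s+16\\
&=\big(4-(N-4+2\sqrt{N-1})s\big)\big(4-(N-4-2\sqrt{N-1})s\big).
\end{align*}
The first factor is less than $4-(N-2)s\le0$, and the second is positive because $p<p_{JL}$. Hence $\sigma>1$, and a slightly larger $\nu$ has both properties.
\end{proof}

Fix these $\nu,\tau,\sigma$ and set $q:=p-1+2\nu$. Then
\begin{equation}\label{eq:q}
mq=N+2\tau>N.
\end{equation}
Next, fix $a$ and $b$ with $\beta<b<-m<a<\alpha$. Let $V:=k\min\{V_a,V_b\}$, with $k$ so large that $V>\kappa^*\mu$ on $\Gamma$. By \eqref{eq:Va} and \eqref{eq:q},
\begin{equation}\label{eq:V}
U/V\to0\ \textrm{ and }\ |x|^mV\to0\ \textrm{ at the ends},\qquad\int_\Omega|x|^{2\tau}V^q\,dx<\infty.
\end{equation}
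For $\kappa\in(0,\kappa^*)$ we write $u:=u^\kappa$ and
\[
w:=(u-V)_+=\max\{0,\ u-kV_a,\ u-kV_b\}.
\]
We have $u<V$ on $\Gamma$, and also for small and for large $|x|$. Hence $w$ is a test function. (Its support may depend on $\kappa$.) Being a maximum of three subsolutions, it satisfies weakly
\begin{equation}\label{eq:w}
-\Delta w\le u^p\jn\Omega.
\end{equation}

\begin{Lemma}\label{Lem:int}
We have $\displaystyle\int_\Omega|x|^{2\tau}(u^\kappa)^q\,dx\le C$ for all $\kappa\in(0,\kappa^*)$.
\end{Lemma}
\begin{proof}
Put $\varphi:=|x|^\tau w^\nu$, $\zeta:=|x|^{2\tau}w^{2\nu-1}$, and $B:=\tau x/|x|^2$. Since $\nu|x|^\tau w^{\nu-1}\nabla w=\nabla\varphi-\varphi B$, we have almost everywhere
\begin{align*}
\nu^2\,\nabla w\cdot\nabla\zeta
&=(2\nu-1)|\nabla\varphi-\varphi B|^2+2\nu\varphi B\cdot(\nabla\varphi-\varphi B)\\
&=\nu^2|\nabla\varphi|^2-|(\nu-1)\nabla\varphi+\varphi B|^2.
\end{align*}
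By \eqref{eq:Hardy}, the $L^2$ norm of $(\nu-1)\nabla\varphi+\varphi B$ is at most $(\nu-1+\tau/D)\|\nabla\varphi\|_{L^2}$. Using \eqref{eq:stab}, this bound, and \eqref{eq:w} in turn, we get
\[
\sigma\int_\Omega u^{p-1}\varphi^2\,dx
\le\frac{\sigma}{p}\int_\Omega|\nabla\varphi|^2\,dx
\le\int_\Omega\nabla w\cdot\nabla\zeta\,dx
\le\int_\Omega u^p\zeta\,dx.
\]
Since $\varphi^2=w\zeta$, and $u=w+V$ wherever $\zeta\ne0$, this says that
\[
\int_\Omega|x|^{2\tau}u^{p-1}w^{2\nu-1}\big((\sigma-1)w-V\big)\,dx\le0.
\]
On $S:=\{(\sigma-1)w\ge2V\}$ we have $u\le Cw$, and the integrand is at least $C^{-1}|x|^{2\tau}u^q$. On $\Omega\setminus S$ we have $w\le u\le CV$, and the integrand is at least $-C|x|^{2\tau}V^q$. Therefore the integrals of $|x|^{2\tau}u^q$ over $S$ and over $\Omega\setminus S$ are both at most $C\int_\Omega|x|^{2\tau}V^q\,dx$, which is finite by \eqref{eq:V}.
\end{proof}

\begin{Lemma}\label{Lem:pt}
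Let $u^*(x):=\lim_{\kappa\uparrow\kappa^*}u^\kappa(x)\in(0,\infty]$ for $x\in\Omega$. Then $|x|^mu^*$ is bounded and tends to zero at the ends.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lem:int} and monotone convergence, $|x|^{2\tau}(u^*)^q\in L^1(\Omega)$. Together with \eqref{eq:V}, this shows that
\[
E(x):=|x|^mV(x)+\left(\int_{\Omega\cap\{|y-x|<|x|/2\}}|y|^{2\tau}u^*(y)^q\,dy\right)^{1/q}
\]
is bounded and tends to zero at the ends.

Let $M_\kappa:=\sup_\Omega|x|^mu^\kappa$, which is finite since $U\le|x|^{-m}$. Extend $w$ by zero. As its support is compact in $\Omega$, \eqref{eq:w} gives $-\Delta w(y)\le M_\kappa^p|y|^{-m-2}$ in $\R^N\setminus\{0\}$. So for each $x\in\Omega$ the function
\[
y\mapsto w(y)+CM_\kappa^p|x|^{-m-2}|y-x|^2
\]
is subharmonic in $\{|y-x|<|x|/2\}$. For $0<r<1/2$, the mean value inequality and the H\"older inequality yield
\[
w(x)\le C(r|x|)^{-N/q}\left(\int_{\{|y-x|<r|x|\}}w^q\,dy\right)^{1/q}+Cr^2M_\kappa^p|x|^{-m}.
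\]
Since $u^\kappa\le V+w$ and $w\le u^*$ in $\Omega$, we deduce from \eqref{eq:q} that
\begin{equation}\label{eq:mv}
|x|^mu^\kappa(x)\le C_1\big(r^{-N/q}E(x)+r^2M_\kappa^p\big),
\end{equation}
where $C_1$ is independent of $x$, $r$, and $\kappa$.

Fix $\delta\in(0,1/2)$ with $C_1\delta^2\le1/2$. If $M_\kappa\ge1$, then \eqref{eq:mv} with $r=\delta M_\kappa^{-1/m}$ gives
\[
M_\kappa\le CM_\kappa^{N/(mq)}+\tfrac12M_\kappa.
\]
As $N<mq$, it follows that $M_\kappa\le C$. Now let $\kappa\uparrow\kappa^*$ in \eqref{eq:mv} with $r$ fixed. We find $\limsup|x|^mu^*(x)\le Cr^2$ at the ends, and $r$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:ext}}]
By Lemma~\ref{Lem:pt}, there is $n$ such that $C_0|x|^2(u^*)^{p-1}\le1/2$ in $\Omega\setminus\Omega_n$, and $u^*$ is bounded in $\Omega_n$. Hence \eqref{eq:fix} and Lemma~\ref{Lem:lin} give
\[
\|u^\kappa\|\le\kappa^*\|h\|+C_0\big\||x|^2(u^\kappa)^p\big\|\le C+\tfrac12\|u^\kappa\|.
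\]
Thus the family is bounded in $X$. By \eqref{eq:fix} and the compactness of $F$, it converges in $X$ along a sequence $\kappa\uparrow\kappa^*$. The limit solves \eqref{eq:fix} with $\kappa=\kappa^*$.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}
By Propositions~\ref{Prop:min} and~\ref{Prop:ext}, Theorem~\ref{Thm2} is a consequence of the next statement, which does not require \eqref{eq:p}.

\begin{Proposition}\label{Prop:fold}
Suppose that $\kappa^*\in\mathcal K$. Then the solution for $\kappa=\kappa^*$ is unique, and assertion {\rm(iii)} of Theorem~{\rm\ref{Thm2}} holds for some $\kappa_*\in(0,\kappa^*)$.
\end{Proposition}

Let $u:=u^{\kappa^*}$, $T:=F'(u)$, and $L:=I-T$. We have $Tf=K[p(u/U)^{p-1}f]$. By Lemmas~\ref{Lem:lin} and~\ref{Lem:cpt}, the operator $T$ is compact, $TU=o(U)$ at the ends, and
\begin{equation}\label{eq:T}
Tf>0\jn\Omega\qquad\textrm{if}\quad f\in X,\quad f\ge0,\quad f\not\equiv0.
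\end{equation}

\begin{Lemma}\label{Lem:key}
If $z\in X$ and $Lz\ge0$, then $Lz=0$.
\end{Lemma}
\begin{proof}
Suppose that $f:=Lz\ge0$ and $f\not\equiv0$. The set $\{TU\ge U/2\}$ is a compact subset of $\Omega$, because $TU/U$ vanishes on $\Gamma$ and at the ends. By \eqref{eq:T}, there is $c>0$ such that $c\,Tf\ge TU$ on this set. Then $g:=U+c\,Tz$ satisfies
\[
Lg=U-TU+c\,Tf\ge U/2\jn\Omega.
\]
Put $v:=u+tg$. Since $\|F(v)-F(u)-t\,Tg\|=o(t)$, we have for small $t>0$
\[
v-F(v)\ge\kappa^*h+\frac t4U\ge\Big(\kappa^*+\frac{t}{4\|h\|}\Big)h.
\]
By Lemma~\ref{Lem:super}, this contradicts the definition of $\kappa^*$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:fold}}]
Let $v$ be any solution for $\kappa=\kappa^*$. By convexity,
\[
L(v-u)=G\big[v^p-u^p-pu^{p-1}(v-u)\big]\ge0.
\]
Lemma~\ref{Lem:key} forces the function in brackets to vanish, and strict convexity gives $v=u$.

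To prove (iii), fix $x_0\in\Omega$ and consider the $C^1$ map
\[
\Psi:X\times\R\to X\times\R,\qquad\Psi(v,\kappa):=\big(v-F(v)-\kappa h,\ v(x_0)\big).
\]
Its derivative at $(u,\kappa^*)$ is $(z,\lambda)\mapsto(Lz-\lambda h,\,z(x_0))$, a compact perturbation of the identity. We claim that it is injective. Let $Lz=\lambda h$ and $z(x_0)=0$. Lemma~\ref{Lem:key}, applied to $z$ or $-z$, gives $\lambda=0$. Then $|z|=|Tz|\le T|z|$, and Lemma~\ref{Lem:key}, applied to $-|z|$, gives $|z|=T|z|$. Since $z(x_0)=0$, \eqref{eq:T} implies $z=0$, as claimed.

The derivative is therefore invertible by the Fredholm alternative. The inverse function theorem provides $\delta>0$ and a continuous curve $(v_s,\kappa_s)$, $|s|\le\delta$, such that
\[
(v_0,\kappa_0)=(u,\kappa^*),\qquad\kappa_s>0,\qquad\Psi(v_s,\kappa_s)=\big(0,\ u(x_0)+s\big).
\]
Each $v_s$ solves \eqref{L} with $\kappa=\kappa_s$, so $\kappa_s\le\kappa^*$. The $v_s$ are pairwise distinct, since their values at $x_0$ are. By the uniqueness just proved, $\kappa_s<\kappa^*$ for $s\ne0$.

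Set $\kappa_*:=\max\{\kappa_{-\delta},\kappa_\delta\}$. Every $\kappa\in(\kappa_*,\kappa^*)$ equals $\kappa_s$ for some $s<0$ and also for some $s>0$. Hence \eqref{L} has two solutions, and one of them, say $\overline u$, differs from $u^\kappa$. By minimality and Lemma~\ref{Lem:lin},
\[
\overline u-u^\kappa=G\big[\overline u^{\,p}-(u^\kappa)^p\big]>0\jn\Omega.
\]
This proves Proposition~\ref{Prop:fold}, and with it Theorem~\ref{Thm2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

\bibitem{AKW} W. Ao, S. Katayama, and J. Wei, \emph{Boundary singularities for the Lane--Emden equation}, arXiv:2611.09221.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta, and L. Nirenberg, \emph{Superlinear indefinite elliptic problems and nonlinear Liouville theorems}, Topol. Methods Nonlinear Anal. \textbf{4} (1994), 59--78.

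\bibitem{BHNV} M.-F. Bidaut-V\'eron, G. Hoang, Q.-H. Nguyen, and L. V\'eron, \emph{An elliptic semilinear equation with source term and boundary measure data: the supercritical case}, J. Funct. Anal. \textbf{269} (2015), 1995--2017.

\bibitem{BV} M.-F. Bidaut-V\'eron and L. Vivier, \emph{An elliptic semilinear equation with source term involving boundary measures: the subcritical case}, Rev. Mat. Iberoamericana \textbf{16} (2000), 477--513.

\bibitem{CR1} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues and linearized stability}, Arch. Rational Mech. Anal. \textbf{52} (1973), 161--180.

\bibitem{CR2} M. G. Crandall and P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. \textbf{87} (2007), 537--561.

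\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{IK} K. Ishige and S. Katayama, \emph{Supercritical H\'enon-type equation with a forcing term}, arXiv:2211.12066.

\bibitem{IOS} K. Ishige, S. Okabe, and T. Sato, \emph{A supercritical scalar field equation with a forcing term}, J. Math. Pures Appl. \textbf{128} (2019), 183--212.

\bibitem{K1} S. Katayama, \emph{Semilinear elliptic problems on the half space with a supercritical nonlinearity}, arXiv:2310.17001.

\bibitem{K2} S. Katayama, \emph{Supercritical Lane--Emden equation on a cone with an inhomogeneous Dirichlet boundary condition}, arXiv:2411.14686.

\bibitem{M} Y. Martel, \emph{Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. \textbf{23} (1997), 161--168.
\end{thebibliography}
\end{document}
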